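\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\widehat{\mathcal{D}}^{\hbar}_A}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Airy ideals, Weyl group twists and $\mathcal{W}$-algebras at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

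\begin{abstract}
We first show that the principal $\W$-algebra of any simple Lie algebra, at any non-critical level, has a Weyl group invariant free boson realization once the roots are inverted $\hbar$-adically. Every element of the Weyl group can therefore be used as a twist.

We then determine all twists and dilaton shifts for which the non-negative modes of the strong generators generate an Airy ideal. The twists that occur are exactly the Coxeter elements of parabolic subgroups. This extends a theorem of Bouchard, Creutzig and Joshi, for $\mathfrak{sp}_{2N}$ at level $-N-1/2$ with one twist and one shift, to a classification in all types and at all non-critical levels. We also decide when the realization can be chosen polynomial, and we identify the partition function of their example.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An Airy structure \cite{KS}, or Airy ideal \cite{BCJ}, is a system of differential constraints whose shape guarantees that it has a unique normalized solution, the partition function. Many examples come from the recipe of \cite{Airy}. One embeds a principal $\W$-algebra $\W^k(\g)$ in a free boson vertex algebra, twists the bosons by an element $\sigma$ of the Weyl group, performs a dilaton shift, and takes the ideal generated by a set of modes of the strong generators.

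The recipe needs the $\W$-algebra to be fixed by $\sigma$, which restricts both the type and the level. For simply-laced $\g$ at the self-dual level, the Coxeter twist is treated in \cite{Airy}, following \cite{BM,LYZ}. For $\mathfrak{gl}_r$ at that level, other twists are studied in \cite{BKS,BoM}, and underdetermined systems in \cite{BBD}. The constructions at arbitrary level in type $A$ \cite{Whittaker,CDO} use untwisted bosons. For non-simply-laced $\g$, it is reported in \cite[Section 1.2]{Airy}, on the basis of a communication of D.~Yang, that the $\W$-constraints cannot be put in Airy form. Bouchard, Creutzig and Joshi \cite[Section 4]{BCJ} nevertheless found an example. They proved that the non-negative modes of $\W^{-N-1/2}(\mathfrak{sp}_{2N})$, twisted by an $N$-cycle and shifted in a specific way, generate an Airy ideal.

Our purpose is to remove the restrictions on the type, the level, the twist and the shift from their theorem.

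\subsection{Twisting at arbitrary level}

After a dilaton shift the bosonic current is $\omega(z)+\hbar J(z)$, with $\omega(z)$ a series with values in the Cartan subalgebra $\h$. If no root vanishes identically on $\omega$, the roots of the current can be inverted as power series in $\hbar$. So there is no need for the $\W$-algebra to be realized by polynomials in the bosons. We show that, with these denominators allowed, $\W^k(\g)$ has a realization fixed by the whole Weyl group, for every simple $\g$ and every $k\neq-h^\vee$ (Theorem \ref{t:invariant}). At the excluded critical level the $\W$-algebra is commutative, and the recipe has no analogue.

The $\hbar$-adic localization of vertex algebras is a known technique; see \cite{AKM,BN}. The automorphisms that appear in our proof are local analogues of the reflection operators of Liouville and Toda theory (see \cite{MO}). The last step is the classical averaging argument that linearizes the action of a finite group.

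\subsection{Airy ideals for $\W^k(\g)$}

Given a twist $\sigma$ and a shift $\omega$, let $\I_\omega$ be the ideal generated by the non-negative modes. Our main result, Theorem \ref{t:main}, says that $\I_\omega$ is an Airy ideal if and only if $\omega$ has no pole and
\begin{equation}\label{eq:delta}
\delta(\omega):=\sum_{\alpha>0}\val\,(\alpha,\omega)-\frac12\codim\h^\sigma
\end{equation}
vanishes, where $\val$ is the order in $z$. This happens exactly when $\sigma$ is a Coxeter element of the stabilizer of $\omega(0)$ and certain leading coefficients of $\omega$ are non-zero. In particular there are Coxeter-twisted Airy ideals at every non-critical level, including in types $B$, $C$, $F_4$ and $G_2$. When $\omega$ has no pole and $\delta(\omega)>0$, the constraints are still consistent, and their solutions are parametrized by a series in exactly $\delta(\omega)$ variables. Theorem \ref{t:hw} gives the corresponding classification for highest weight constraints.

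The denominators cannot be avoided. For a Coxeter element $\sigma$ of a parabolic subgroup, we prove that a polynomial realization fixed by $\sigma$ exists if and only if every root of that subgroup satisfies $(\alpha,\alpha)=2(k+h^\vee)$ (Theorem \ref{t:poly}). This explains the level $-N-1/2$ in \cite{BCJ}, and it confirms the obstruction reported in \cite{Airy} for polynomial realizations and the Coxeter twist. Finally, we show that the ideal of \cite{BCJ} coincides with the $\W(\mathfrak{gl}_N)$ Airy ideal of Witten's $N$-spin theory (Corollary \ref{c:spin}).

We do not classify the other sets of modes that occur in type $A$ in \cite{Airy,BKS}, and we do not propose an enumerative meaning for the new partition functions.

\subsection{Outline}

Section 2 recalls Airy ideals and gives a criterion for recognizing them. In Section 3 we construct the invariant realization and its twisted modules. In Section 4 we look first at $\mathfrak{sl}_2$, then prove the classification, and end with polynomial realizations and $\mathfrak{sp}_{2N}$.

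\section{Airy ideals}

We use the framework of \cite[Section 2]{BCJ}, and write $\NN=\{0,1,2,\ldots\}$.

\subsection{Definitions}

Let $A$ be a countable set. Let $F_n\mathcal D_A$ be the space of possibly infinite sums $\sum_I p_I(x_A)\partial^I$, where the $p_I$ are polynomials with $\deg p_I+|I|\le n$. The completed Rees Weyl algebra is $\D=\prod_{n\ge0}\hbar^nF_n\mathcal D_A$. It acts faithfully on $M=\CC[x_A][[\hbar]]$, and $[\D,\D]\subseteq\hbar^2\D$.

A family $\{H_i\}$ in $\D$ is \emph{bounded} if, at each order in $\hbar$, each monomial $\partial^I$ occurs in only finitely many $H_i$. Equivalently, for every $v\in M$ and $n\in\NN$, we have $H_iv\in\hbar^nM$ for almost all $i$. The left ideal generated by a bounded family consists of all sums $\sum_i c_iH_i$ with $c_i\in\D$, finite or not.

\begin{Def}
A left ideal $\I\subset\D$ is an \emph{Airy ideal} if $[\I,\I]\subseteq\hbar^2\I$ and $\I$ is generated by a bounded family $\{H_a\}_{a\in A}$ with $H_a=\hbar\partial_a+O(\hbar^2)$.
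\end{Def}

We call $F=\sum_{n\ge1}\hbar^nF_n$ a \emph{stable series} if each $F_n$ is a polynomial of degree at most $n+2$ without constant term.

\subsection{A criterion}

It will be convenient to test the commutator condition on vectors.

\begin{Def}
A bounded family $\{H_i\}$ is \emph{involutive} if, whenever $v\in M$ satisfies $H_iv\in\hbar^nM$ for all $i$, it also satisfies $[H_i,H_j]v\in\hbar^{n+2}M$ for all $i,j$.
\end{Def}

The next lemma is the argument of Kontsevich and Soibelman \cite{KS}, with spectator variables as in \cite[Section 2.2]{BBD}.

\begin{Lem}\label{l:criterion}
Let $S\subset A$ be finite, and let $\{H_a\}_{a\notin S}$ be an involutive family with $H_a=\hbar\partial_a+O(\hbar^2)$, generating a left ideal $\I$. Every stable series in $x_S$ is the restriction to $\{x_a=0,\ a\notin S\}$ of a unique stable series $F$ with $\I\cdot e^F=0$. If $S=\emptyset$, then $\I$ is an Airy ideal, and it is the annihilator of the partition function $Z=e^F$.
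\end{Lem}

\begin{proof}
Suppose that $F'=\sum_{l<n}\hbar^lF_l$ satisfies $H_ae^{F'}=\hbar^{n+1}E_a+O(\hbar^{n+2})$ for all $a\notin S$. This holds for $n=1$. By boundedness almost all $E_a$ vanish, and $\deg E_a\le n+1$ because $e^{-F'}H_ae^{F'}\in\D$. The coefficient of $\hbar^{n+2}$ in $[H_a,H_b]e^{F'}$ is $\partial_aE_b-\partial_bE_a$, and it vanishes by involutivity. Adding $\hbar^nF_n$ to $F'$ replaces $E_a$ by $E_a+\partial_aF_n$. By the Poincar\'e lemma, there is a unique polynomial $F_n$ with $\partial_aF_n=-E_a$ and with the prescribed restriction, and its degree is at most $n+2$. The first claim follows by induction.

Let $S=\emptyset$. Replacing rightmost derivatives by the $H_a$, order by order in $\hbar$, writes any element of $\D$ as a multiplication operator plus an element of $\I$. This does not use the commutator condition \cite[Section 2.5]{BCJ}. No non-zero multiplication operator kills $Z$, so $\I$ is the annihilator of $Z$. If $P,P'\in\I$, then $\hbar^{-2}[P,P']\in\D$ kills $Z$, and hence lies in $\I$.
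\end{proof}

\section{$\W^k(\g)$ and twisted modules}

In this section we represent $\W^k(\g)$ in $\D$, for an arbitrary twist.

\subsection{Generators of $\W^k(\g)$}\label{s:generators}

Let $\g$ be simple of rank $r$, with root system $\Phi$, Weyl group $G$ and degrees $d_1\le\dots\le d_r$. We identify $\h$ with $\h^*$ using the form for which long roots have square length $2$. We assume that $\kappa:=k+h^\vee\neq0$.

Let $\pi$ be the free boson vertex algebra of $\h$, with translation operator $T$. As a vector space it is the ring of differential polynomials in an $\h$-valued current $J$. We use the following standard facts.
\begin{enumerate}
\item[(W1)] The Miura map identifies $\W=\W^k(\g)$ with a vertex subalgebra of $\pi$. It is freely generated by elements $W^1,\ldots,W^r$ of conformal weights $d_i$, whose derivative-free parts $P_i$ are free generators of $\CC[\h]^G$. Its conformal vector is $\frac12(J,J)+(Q,TJ)$, with $Q=\sqrt\kappa\,\rho^\vee-\rho/\sqrt\kappa$. See \cite[Chapter 15]{FBZ} and \cite{Ar}.
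\item[(W2)] For a standard Levi subalgebra $\mathfrak l$ we have $\W\subseteq\W_{\mathfrak l}\subseteq\pi$. Here $\W_{\mathfrak l}$ is the tensor product of the free bosons of the centre of $\mathfrak l$ and of the principal $\W$-algebras of its simple factors. The factor with root system $\Phi_j$ has background charge $Q_j=\sqrt\kappa\,\rho_j^\vee-\rho_j/\sqrt\kappa$. See \cite[Theorem A]{Genra}.
\item[(W3)] If all roots of $\mathfrak l$ satisfy $(\alpha,\alpha)=2\kappa$, these factors are simply-laced and at the self-dual level. Then $\W_{\mathfrak l}$ is fixed pointwise by the Weyl group of $\mathfrak l$ \cite[Section 2.4]{BM}.
\end{enumerate}
Up to and including Theorem \ref{t:main}, the general arguments use only that $\W\subseteq\pi$ has free generators as in (W1). They apply to any such subalgebra, and also for reductive $\g$.

Let $\pi_\hbar$ be the Rees algebra of $\pi$ for the filtration by polynomial degree. Put $u=\hbar J$, with orthonormal components $u_i$, and $u_i^{(p)}=T^pu_i$. Then $\pi_\hbar=R_0[\hbar]$ with $R_0=\CC[u_i^{(p)}]$. Wick's theorem reads
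\begin{equation}\label{eq:wick}
\begin{gathered}
Y(f,t)g=\mathrm{mult}\circ(e^{tT}\otimes1)\,e^{\hbar^2C(t)}(f\otimes g),\\
C(t)=\sum_{i,p,q}\frac{(-1)^p(p+q+1)!}{t^{p+q+2}}\,\frac{\partial}{\partial u_i^{(p)}}\otimes\frac{\partial}{\partial u_i^{(q)}}.
\end{gathered}
\end{equation}

Let $\W_\hbar\subset\pi_\hbar$ be the Rees algebra of $\W$ for the induced filtration, and let $w^i=\hbar^{d_i}W^i$. Then $T^pw^i\equiv y_{i,p}:=T^pP_i(u)$ modulo $\hbar$. The Jacobian matrix of $(y_{i,p})_{p\le n}$ with respect to $(u_i^{(p)})_{p\le n}$ is block triangular. Each diagonal block has determinant
\begin{equation}\label{eq:jac}
\det(\partial P_i/\partial u_j)=\text{const}\cdot\prod_{\alpha>0}(\alpha,u)\neq0 .
\end{equation}
So the $y_{i,p}$ generate a polynomial ring $B\subset R_0$. It follows that the ordered, normally ordered monomials in the $T^pw^i$ form a $\CC[\hbar]$-basis of $\W_\hbar$. Since a contraction lowers the polynomial degree by two,
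\begin{equation}\label{eq:hbar2}
a_{(n)}b\in\hbar^2\W_\hbar\qquad\text{for } a,b\in\W_\hbar,\ n\ge0.
\end{equation}

\subsection{An invariant realization}

Let $\Delta=\prod_{\alpha\in\Phi}(\alpha,u)$, $R=R_0[\Delta^{-1}]$ and $V=R[[\hbar]]$. Let $R^{\le n}$ be the subalgebra of $R$ that involves only the $u_i^{(p)}$ with $p\le n$.

We call a multilinear map from $R$ to $R$ \emph{differential} if its restriction to each $R^{\le n}$ is a finite sum of terms $c\,\partial^{I_1}f_1\cdots\partial^{I_l}f_l$ with $c\in R$. We use the same word for power series in $\hbar$ of such maps. Differential maps are closed under composition. By \eqref{eq:jac}, we may write them with derivatives in the $y_{i,p}$ instead of the $u_i^{(p)}$. Evaluating on monomials then shows that a differential map is determined by its restriction to $B$.

The products defined by \eqref{eq:wick} are differential, so they extend to $V$. Modulo $\hbar^N$ and on $R^{\le n}$, the product $f_{(l)}g$ vanishes for all $l$ larger than a bound depending only on $n$ and $N$. Each Borcherds identity is then an identity between differential maps that holds on $R_0$. Hence every $V/\hbar^NV$ is a vertex algebra. By a homomorphism we mean a map, linear over the scalars including $\hbar$, that preserves the vacuum and all products. The group $G$ acts on $V$ by automorphisms.

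\begin{Def}
A \emph{realization} is a homomorphism $\mu:\W_\hbar\to V$ with $\mu(w^i)\equiv P_i(u)$ modulo $\hbar$. It is \emph{adapted} to $\sigma\in G$ if $\sigma\circ\mu=\mu$ and
\begin{equation}\label{eq:adapted}
\mu(w^i)=P_i(u)+\hbar\,(\beta_i(u),Tu)+O(\hbar^2),
\end{equation}
with $\beta_i:\h\to\h$ polynomial and homogeneous of degree $d_i-2$.
\end{Def}

The Miura inclusion is a realization of the form \eqref{eq:adapted}, but in general it is not fixed by any $\sigma\neq1$.

\begin{Th}\label{t:invariant}
There is a realization of $\W_\hbar$ that is adapted to every $\sigma\in G$.
\end{Th}

The proof rests on two lemmas, which show that all realizations are conjugate. Let $q_0:B[\hbar]\to\W_\hbar$ be the linear isomorphism that sends a monomial in the $y_{i,p}$ to the corresponding ordered monomial in the $T^pw^i$.

\begin{Lem}\label{l:differential}
For every realization $\mu$, the map $\mu\circ q_0$ extends to a differential map $q_\mu:V\to V$ congruent to the identity modulo $\hbar$.
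\end{Lem}

\begin{proof}
For $b=(i,p)$ let $L_b=\mu(T^pw^i)_{(-1)}$, so that $\mu q_0(y^I)=L^I1$, the product being ordered. By \eqref{eq:wick},
\[
L_b=y_b+\sum_{n\ge1}\hbar^nL_{b,n},
\]
where $L_{b,n}$ is a differential operator of order at most $n$.

Adjoin scalar indeterminates $\eta_b$. Let $\mathfrak m\subset R[\eta]$ be the ideal generated by the $y_b-\eta_b$, and set $E_l=\prod_n\hbar^n\mathfrak m^{\max(l-2n,0)}$. An operator of order $n$ lowers the power of $\mathfrak m$ by at most $n$, so $(L_b-\eta_b)E_l\subseteq E_{l+1}$. Consequently
\[
c_I:=\big((L-\eta)^I1\big)\big|_{\eta=y}\in\hbar^{\lceil|I|/2\rceil}V.
\]
For $f\in B$, apply $\mu q_0$ to the Taylor expansion $f(y)=\sum_I\partial^If(\eta)(y-\eta)^I/I!$ and then set $\eta=y$. We obtain
\[
\mu q_0(f)=\sum_I\frac{c_I}{I!}\,\partial_y^If,\qquad c_0=1.
\]
The coefficient of $\hbar^n$ on the right is an operator of order at most $2n$, and it makes sense for $f\in R$.
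\end{proof}

\begin{Lem}\label{l:rigid}
For any two realizations $\mu,\mu'$ there is a unique automorphism $\psi$ of $V$ with $\psi\equiv\mathrm{id}$ modulo $\hbar$ and $\psi\mu=\mu'$. If $\mu\equiv\mu'$ modulo $\hbar^N$, then $\psi\equiv\mathrm{id}$ modulo $\hbar^N$.
\end{Lem}

\begin{proof}
The map $q_\mu$ is invertible, and its inverse is differential. So each map
\[
(f,g)\mapsto q_\mu^{-1}\big((q_\mu f)_{(n)}q_\mu g\big)
\]
is differential. On $B$ it equals $q_0^{-1}((q_0f)_{(n)}q_0g)$, and hence it does not depend on $\mu$. This says that $\psi=q_{\mu'}q_\mu^{-1}$ is an automorphism. By construction $\psi\mu=\mu'$.

Now let $\psi=\mathrm{id}+\hbar^nD+O(\hbar^{n+1})$ be any automorphism, with $n\ge1$. Modulo $\hbar$ the $(-1)$-st product is the multiplication of $R$, so $D$ is a derivation of $R$. If $\psi\mu\equiv\mu$ modulo $\hbar^{n+1}$, then $D$ kills $B$. Since $R$ is a domain algebraic over $B$, this forces $D=0$. Both uniqueness and the last claim follow by induction on $n$.
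\end{proof}

\begin{proof}[Proof of Theorem \ref{t:invariant}]
Suppose that $\mu$ is a realization with $g\mu\equiv\mu$ modulo $\hbar^N$ for all $g\in G$. The Miura inclusion has this property with $N=1$. Each $g\mu$ is a realization, so Lemma \ref{l:rigid} gives automorphisms $\psi_g\equiv\mathrm{id}$ modulo $\hbar^N$ with $g\mu=\psi_g\mu$. The logarithm of such an automorphism is a derivation of all the products of $V$. Therefore
\[
\mu'=\exp\Big(\frac1{|G|}\sum_{g\in G}\log\psi_g\Big)\circ\mu
\]
is again a realization, and
\begin{equation}\label{eq:average}
\mu'\equiv\frac1{|G|}\sum_{g\in G}g\mu\pmod{\hbar^{2N}}.
\end{equation}
Thus $\mu'$ is invariant modulo $\hbar^{2N}$, and it agrees with $\mu$ modulo $\hbar^N$. Iterating, we converge to an invariant realization. Modulo $\hbar^2$ it is the average of the Miura inclusion, by \eqref{eq:average}, so it has the form \eqref{eq:adapted}.
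\end{proof}

\begin{Rem}
The iteration involves no choices. More generally, the uniqueness in Lemma \ref{l:rigid} shows that two realizations adapted to $\sigma$ differ by an automorphism of $V$ that commutes with $\sigma$.
\end{Rem}

\subsection{Twisted modules and dilaton shifts}

Let $\sigma\in G$ have order $m$. For $\nu\in\frac1m\mathbb Z$ put $\h_\nu=\ker(\sigma-e^{2\pi i\nu})$, and define
\[
\K=\Big\{\sum_{\nu\gg-\infty}f_\nu z^\nu\ \Big|\ f_\nu\in\h_\nu\Big\},\qquad\K_+=\{f\in\K\mid\val f\ge0\}.
\]
Choose a basis of eigenvectors $e_j\in\h_{\theta_j}$ with $0\le\theta_j<1$, and let $e^j$ be the dual basis. Then $\K_+$ is a free $\CC[[z]]$-module with basis $e_jz^{\theta_j}$. Let $A=\{(j,\nu)\mid\nu\in\theta_j+\NN\}$. The twisted current is
\[
J(z)=\sum_{(j,\nu)\in A}\big(e^jz^{-\nu-1}\partial_{j,\nu}+\nu\,e_jz^{\nu-1}x_{j,\nu}\big).
\]
For $f\in\K_+$ we write $J[f]=\Res_z(f(z),J(z))$, so that $J[e_jz^\nu]=\partial_{j,\nu}$. As in \cite{BCJ}, the zero modes act as derivatives.

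\begin{Def}
A \emph{dilaton shift} is an element $\omega\in\K$ such that $(\alpha,\omega(z))\neq0$ for every root $\alpha$.
\end{Def}

The field $u(z)=\omega(z)+\hbar J(z)$ makes $M$ a twisted $\pi_\hbar$-module. The propagator of $J$ is
\begin{equation}\label{eq:prop}
\sum_je^j\otimes e_j\ \partial_{z_2}\frac{(z_2/z_1)^{\theta_j}}{z_1-z_2}=\frac{\sum_je^j\otimes e_j}{(z_1-z_2)^2}+\Omega(z_1,z_2),
\end{equation}
with $\Omega$ regular on the diagonal. The twisted Wick formula \cite[Section 3]{BM} gives the field of $f\in R_0$ as
\begin{equation}\label{eq:field}
\begin{gathered}
Y_\omega(f,z)={:}\big(e^{\hbar^2\Gamma(z)}f\big)\big(\omega(z)+\hbar J(z)\big){:}\,,\\
\Gamma(z)=\frac12\sum_{i,j,p,q}\partial_{z_1}^p\partial_{z_2}^q\Omega_{ij}\big|_{z_1=z_2=z}\,\frac{\partial^2}{\partial u_i^{(p)}\partial u_j^{(q)}}.
\end{gathered}
\end{equation}
Since $\Delta(\omega)$ is invertible in $\CC((z^{1/m}))$, Taylor expansion in $\hbar J$ gives a meaning to \eqref{eq:field} for every $f\in V$.

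\begin{Lem}\label{l:module}
Formula \eqref{eq:field} makes each $M/\hbar^NM$ an untwisted module over $V^\sigma/\hbar^NV^\sigma$. The modes of any $f\in V^\sigma$ lie in $\D$, and its non-negative modes form a bounded family.
\end{Lem}

\begin{proof}
The coefficient of $\hbar^n$ in $Y_\omega(f,z)$ is a finite sum of normally ordered products of at most $n$ derivatives of components of $J$, with coefficients in $\CC((z^{1/m}))$. Once a monomial $\partial^I$ is fixed, the powers of $z$ that accompany it are bounded below, and each has a polynomial in $x_A$ as coefficient. This proves the second sentence. The monodromy of $u(z)$ around $z=0$ is $\sigma$, so only integer powers of $z$ occur when $\sigma f=f$.

We work modulo $\hbar^N$, with $f,g\in R^{\le n}$. The propagator \eqref{eq:prop} is symmetric, and becomes a Laurent polynomial in $z_1^{1/m},z_2^{1/m}$ after multiplication by $(z_1-z_2)^2$. By Wick's theorem there is thus an $l$, depending only on $n$ and $N$, with $(z_1-z_2)^l[Y_\omega(f,z_1),Y_\omega(g,z_2)]=0$. Given this locality, the Borcherds identity is equivalent \cite[Section 3]{BM} to
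\[
\frac1{j!}\partial_{z_1}^j\Big((z_1-z_2)^lY_\omega(f,z_1)Y_\omega(g,z_2)v\Big)\Big|_{z_1=z_2=z}=Y_\omega(f_{(l-1-j)}g,z)v,\qquad j\ge0 .
\]
The difference of the two sides is a finite sum
\[
\sum_{I,I'}v_{I,I'}(z)\,(\partial^If)(\omega(z))\,(\partial^{I'}g)(\omega(z)),
\]
where the $v_{I,I'}\in(M/\hbar^NM)((z^{1/m}))$ do not depend on $f$ and $g$. It vanishes when $f$ and $g$ are polynomials. Taking monomials of increasing degree shows that all $v_{I,I'}$ vanish, so it vanishes for all $f$ and $g$.
\end{proof}

\section{Constructing Airy ideals for $\W^k(\g)$}

We now fix $\sigma\in G$, a dilaton shift $\omega$, and any realization $\mu$ adapted to $\sigma$. Theorem \ref{t:invariant} guarantees that there is one. We set
\[
H^i(z)=Y_\omega(\mu(w^i),z)=\sum_{n\in\mathbb Z}H^i_nz^{-n-1},
\]
and we let $\I_\omega\subset\D$ be the left ideal generated by the $H^i_n$ with $n\ge0$. By \eqref{eq:adapted} and \eqref{eq:field},
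\begin{equation}\label{eq:linear}
H^i(z)=P_i(\omega)+\hbar\,\big(\nabla P_i(\omega),J(z)\big)+\hbar\,\big(\beta_i(\omega),\partial_z\omega\big)+O(\hbar^2).
\end{equation}

\subsection{An Airy ideal for $\W^k(\mathfrak{sl}_2)$}

We begin with the Virasoro algebra, where the first corrections are easy to write down. The Miura generator is $w=\frac12u^2+\hbar Q\,Tu$, with central charge $c=1-12Q^2$. It is not fixed by $\sigma=-1$ unless $c=1$.

The zero mode $D=Q\hbar^{-2}(u\log u)_{(0)}$ is a well defined derivation of $V$, with $Du=Q\,Tu/u$. A short computation gives
\[
e^{-\hbar D}w=\frac12u^2+\hbar^2\,\frac{c-1}{24}\,T^2\log u+O(\hbar^3).
\]
This is even in $u$ modulo $\hbar^3$, so averaging makes it invariant without changing the displayed terms. For $\omega=z^{1/2}$ and $n\ge0$ we obtain
\[
H_n=\hbar\,\partial_{n+1/2}+\hbar^2\Big(\frac12\Res_z z^n{:}J(z)^2{:}+\frac{4-c}{48}\,\delta_{n,1}\Big)+O(\hbar^3).
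\]
For $c=1$ the series stops, and these are the Virasoro constraints of the Witten--Kontsevich partition function. By Theorem \ref{t:main} below, they generate an Airy ideal for every $c$.

\subsection{Airy ideals for $\W^k(\g)$}

We treat the commutators first and the linear terms second.

\begin{Lem}\label{l:involutive}
Let $v$ be a vector in a $\W_\hbar$-module with $w^i_{(n)}v=0$ for all $i$ and all $n\ge0$. Then $a_{(n)}v=0$ for all $a\in\W_\hbar$ and $n\ge0$. Consequently the family $\{H^i_n\}_{n\ge0}$ is involutive.
\end{Lem}

\begin{proof}
The first claim holds for $a=T^pw^i$. It passes to normally ordered products because
\[
(a_{(-1)}b)_{(n)}=\sum_{j\ge0}\big(a_{(-1-j)}b_{(n+j)}+b_{(n-1-j)}a_{(j)}\big).
\]
By \eqref{eq:hbar2} we can write $w^i_{(t)}w^j=\hbar^2b_t$ with $b_t\in\W_\hbar$ for $t\ge0$. For $n,l\ge0$ we then have
\begin{equation}\label{eq:comm}
[w^i_{(n)},w^j_{(l)}]=\hbar^2\sum_{t=0}^n\binom nt(b_t)_{(n+l-t)} .
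\end{equation}
Only non-negative modes occur on the right. Involutivity follows from the first claim, applied to the modules $M/\hbar^NM$.
\end{proof}

For $\omega\in\K_+$, the linear terms in \eqref{eq:linear} are governed by the lattice
\[
\Lambda_\omega=\bigoplus_{i=1}^r\CC[[z]]\,\nabla P_i(\omega)\subseteq\K_+ .
\]
Let $\Phi_0$ be the set of roots orthogonal to $\omega(0)$. Its Weyl group $G_0$ is the stabilizer of $\omega(0)$, and so it contains $\sigma$. Let $\Phi_j$, $j\ge1$, be the irreducible components of $\Phi_0$, with Coxeter numbers $h_j$. Let $\omega_j$ be the projection of $\omega$ to the span of $\Phi_j$.

\begin{Lem}\label{l:delta}
For a dilaton shift $\omega\in\K_+$ we have $\dim\K_+/\Lambda_\omega=\delta(\omega)$, with $\delta$ as in \eqref{eq:delta}. This number vanishes if and only if $\sigma$ is a Coxeter element of $G_0$ and $\val\omega_j=1/h_j$ for all $j$.
\end{Lem}

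\begin{proof}
By \eqref{eq:jac}, the determinant of the vectors $\nabla P_i(\omega)$ in the basis $e_jz^{\theta_j}$ has valuation $\sum_{\alpha>0}\val(\alpha,\omega)-\sum_j\theta_j$. The spectrum of $\sigma$ is stable under complex conjugation, so $\sum_j\theta_j=\frac12\codim\h^\sigma$. This proves the first claim.

Roots outside $\Phi_0$ do not contribute to $\delta(\omega)$. Hence $\delta(\omega)$ is the sum of the corresponding non-negative numbers for the pairs $(\Phi_j,\omega_j)$. We may therefore assume that $\Phi$ is irreducible and spans $\h$, with Coxeter number $h$, and that $\omega(0)=0$. We use the following facts \cite[Chapter V, \S6]{Bou}: $|\Phi|=rh$; $d_r=h>d_i$ for $i<r$; and the $e^{2\pi i/h}$-eigenspace of a Coxeter element is a line, spanned by a vector $v_0$ that lies on no root hyperplane.

If $\sigma$ is a Coxeter element and $\val\omega=1/h$, then all $rh/2$ positive roots have valuation $1/h$ on $\omega$. Since $\h^\sigma=0$, we get $\delta(\omega)=0$.

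Conversely, let $\delta(\omega)=0$, so that $\val\Delta(\omega)=\codim\h^\sigma\le r$. The invariant $\Delta$ has degree $rh$. Written as a polynomial in the $P_i$, all its monomials other than $P_r^r$ therefore have at least $r+1$ factors. As every $P_i(\omega)$ lies in $z\CC[[z]]$, we must have $\val P_r(\omega)=1$.

It follows that $P_i(z^{-1/h}\omega)$ has positive valuation for $i<r$, and valuation zero for $i=r$. Since $\CC[\h]$ is integral over $\CC[\h]^G$, the series $z^{-1/h}\omega$ has no pole. Its constant term $v$ satisfies $P_i(v)=0$ for $i<r$ and $P_r(v)\neq0$. In particular $\val\omega=1/h$ and $\sigma v=e^{2\pi i/h}v$. The vector $v_0$ satisfies the same equations, so $v$ is conjugate under $G$ to a multiple of $v_0$. Thus $v$ has trivial stabilizer, and some Coxeter element acts on $v$ in the same way as $\sigma$. That element is $\sigma$.
\end{proof}

We can now prove the main result.

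\begin{Th}\label{t:main}
Let $\g$ be simple and $k\neq-h^\vee$. Let $\sigma$ be any element of the Weyl group, $\mu$ any realization adapted to $\sigma$, and $\omega$ any dilaton shift. The following are equivalent:
\begin{enumerate}
\item the ideal $\I_\omega$ generated by the non-negative modes of the strong generators of $\W^k(\g)$ is an Airy ideal;
\item $\omega\in\K_+$ and $\delta(\omega)=0$;
\item $\omega\in\K_+$, the twist $\sigma$ is a Coxeter element of the stabilizer of $\omega(0)$, and $\val\omega_j=1/h_j$ for all $j$.
\end{enumerate}
Moreover, for every dilaton shift $\omega\in\K_+$ there is a set $S\subset A$ with $|S|=\delta(\omega)$ such that restriction to the variables $x_S$ is a bijection from the stable series $F$ with $\I_\omega\cdot e^F=0$ onto the stable series in $x_S$.
\end{Th}

\begin{proof}
Conditions (2) and (3) are equivalent by Lemma \ref{l:delta}.

Let $\omega\in\K_+$. The series $P_i(\omega)$ and $(\beta_i(\omega),\partial_z\omega)$ contain only integer powers of $z$, and have valuation greater than $-1$. They do not contribute to the non-negative modes, so \eqref{eq:linear} gives
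\[
H^i_n=\hbar J[z^n\nabla P_i(\omega)]+O(\hbar^2),\qquad n\ge0.
\]
For $f=\sum c_{i,n}z^n\nabla P_i(\omega)\in\Lambda_\omega$ put $H[f]=\sum c_{i,n}H^i_n$, so that $H[f]=\hbar J[f]+O(\hbar^2)$.

Write $f_a=e_jz^\nu$ for $a=(j,\nu)$. Choose $S$ so that the $f_s$, $s\in S$, form a basis of a complement of $\Lambda_\omega$ in $\K_+$. Then $|S|=\delta(\omega)$, and $\Lambda_\omega$ has a topological basis
\[
g_a=f_a+\sum_{s\in S}m_{as}f_s,\qquad a\notin S.
\]
Almost all $m_{as}$ vanish, because $\Lambda_\omega\supseteq z^l\K_+$ for some $l$. Both $\{g_a\}$ and $\{z^n\nabla P_i(\omega)\}$ tend to zero $z$-adically. Hence each vector of one basis occurs in the expansions of only finitely many vectors of the other. It follows that the family $\{H[g_a]\}$ is bounded and generates $\I_\omega$, and it is involutive by Lemma \ref{l:involutive}.

Replace the coordinates $x_s$ by $x_s-\sum_am_{as}x_a$. This does not affect the restriction to $x_S$, and it gives $H[g_a]=\hbar\partial_a+O(\hbar^2)$. Lemma \ref{l:criterion} now proves the last assertion, and also that (2) implies (1).

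Finally, assume (1). Elements of an Airy ideal have no term of order $\hbar^0$, so $P_i(\omega)\in\CC[[z]]$ for all $i$. By integrality, $\omega\in\K_+$. The coefficients of $\hbar$ in the elements of $\I_\omega$ then form the space $J[\Lambda_\omega]$. For an Airy ideal this space is $J[\K_+]$, and so $\delta(\omega)=0$.
\end{proof}

Every parabolic subgroup is the stabilizer of a point of $\h$, and the conditions on the $\omega_j$ can always be met. We obtain the list of possible twists.

\begin{Cor}
For every simple $\g$ and every $k\neq-h^\vee$, an element $\sigma\in G$ admits a dilaton shift for which $\I_\omega$ is an Airy ideal if and only if it is a Coxeter element of a parabolic subgroup. For a Coxeter element of $G$ one may take $\omega=v_0z^{1/h}$, with $0\neq v_0\in\h_{1/h}$.
\end{Cor}

\begin{Rem}
The right-hand side of \eqref{eq:delta} is Bezrukavnikov's formula \cite{Bez} for the dimension of an affine Springer fibre. The number of free variables in the solutions is thus the dimension of the fibre attached to $\omega$.
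\end{Rem}

\subsection{Highest weight constraints}

The same method extends the Airy structures with $s=1$ of \cite{Airy}, of Br\'ezin--Gross--Witten type, to all types and all non-critical levels.

\begin{Th}\label{t:hw}
Let $\g$ be simple, $k\neq-h^\vee$ and $\lambda\in\CC^r$. The operators
\[
H^i_{d_i-1+n}-\hbar^{d_i}\lambda_i\delta_{n,0},\qquad 1\le i\le r,\quad n\ge0,
\]
generate an Airy ideal if and only if $\sigma$ is a Coxeter element of $G$ and $\val\omega=\frac1h-1$.
\end{Th}

\begin{proof}
We first prove involutivity. For $a\in\W_\hbar$ of conformal weight $d_a$, write $a_n=a_{(d_a-1+n)}$. Let $v$ be a vector in a $\W_\hbar$-module with $w^i_nv=\hbar^{d_i}\lambda_i\delta_{n,0}v$ for $n\ge0$. We claim that $a_nv=\chi(a)\delta_{n,0}v$ for $n\ge0$, where $\chi(a)\in\CC[\hbar]$ depends only on $a$ and $\lambda$.

We argue by induction on the weight. Let $a=x_{(-1)}b$ with $x=T^pw^i$. Then
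\[
a_n=\sum_{j\le-d_x}x_jb_{n-j}+\sum_{j>-d_x}b_{n-j}x_j.
\]
Reorder the finitely many terms with $-d_x<j<0$. This produces $n$-th modes of elements of smaller weight. All the remaining terms with $j\neq0$ kill $v$, and $b_nx_0v$ has the required form. The claim follows.

By \eqref{eq:comm}, $[w^i_n,w^j_l]$ is $\hbar^2$ times a combination of $(n+l)$-th modes. For $n,l\ge0$ this combination kills $v$ if $n+l>0$, and acts by a scalar depending only on $\lambda$ if $n=l=0$. We compute that scalar on the highest weight vector of a Fock module of $\pi$, tensored with $\CC[\hbar]$. Every $\lambda$ occurs there, since the eigenvalue of $W^i_0$ is $P_i$ plus terms of lower degree in the weight, and such a map $\h\to\CC^r$ is finite and hence surjective. This module has no $\hbar$-torsion and the zero modes commute on the vector, so the scalar vanishes. Applying this to the modules $M/\hbar^NM$ gives involutivity.

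Now put $\gamma=z\omega$. Equation \eqref{eq:linear} becomes
\[
z^{d_i}H^i(z)=P_i(\gamma)+\hbar z\big(\nabla P_i(\gamma),J(z)\big)+\hbar\big(\beta_i(\gamma),z\partial_z\gamma-\gamma\big)+O(\hbar^2).
\]
Our operators have no terms of order $\hbar^0$ if and only if all $P_i(\gamma)$ lie in $z\CC[[z]]$, that is, if and only if $\val\gamma>0$. In that case they equal $\hbar J[z^n\nabla P_i(\gamma)]+O(\hbar^2)$, since $d_i\ge2$. As in the proof of Theorem \ref{t:main}, they generate an Airy ideal if and only if $\Lambda_\gamma=\K_+$. We conclude by Lemma \ref{l:delta}, with $\gamma(0)=0$.
\end{proof}

\subsection{Polynomial realizations}

We now ask which of the twists in Theorem \ref{t:main} can be reached without inverting the roots. A \emph{polynomial realization} is a homomorphism $\mu:\W\to\pi$ that preserves conformal weights, and such that $\mu(W^i)$ has derivative-free part $P_i$. It induces a realization of the form \eqref{eq:adapted}, with values in $\pi_\hbar$.

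Let $u_0\in\h$ have a standard parabolic subgroup $G_0$ as its stabilizer, and let $\Phi_1$ be an irreducible component of the root system of $G_0$. Let $\ell\in\CC[\h]^{G_0}$ be half the square of the projection to the span of $\Phi_1$. The map $\h/G_0\to\h/G$ is \'etale at the image of $u_0$. So there are unique numbers $n_i$ such that $P=\sum_in_iP_i$ and $\ell$ have the same differential at that point of $\h/G_0$. Let $b_\mu(u_0)$ be the component of $\sum_in_i\beta_i(u_0)$ orthogonal to $\h^{G_0}$.

\begin{Lem}\label{l:charge}
For every polynomial realization, $(b_\mu(u_0),b_\mu(u_0))=(Q_1,Q_1)$, with $Q_1$ as in \textup{(W2)}.
\end{Lem}

\begin{proof}
Set $\hbar=1$, and let $\ev:\pi\to\CC$ be evaluation at $u=u_0$, with all derivatives set to zero. By \eqref{eq:wick}, $\ev$ is multiplicative for the $(-1)$-st product. Hence $\ev\circ\mu$ does not depend on $\mu$.

Put $W=\sum_in_iW^i$ and $\beta=\sum_in_i\beta_i(u_0)$. Since $\nabla P(u_0)=\nabla\ell(u_0)=0$, formula \eqref{eq:wick} gives
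\[
\ev\mu(W_{(2)}W^j)=-2\big(\beta,\nabla P_j(u_0)\big),\qquad
\ev\mu(W_{(3)}W)=\tfrac12\operatorname{tr}\big((\operatorname{Hess}P(u_0))^2\big)-6(\beta,\beta).
\]
The vectors $\nabla P_j(u_0)$ span $\h^{G_0}$. So the component of $\beta$ in $\h^{G_0}$ and the number $(\beta,\beta)$ are both independent of $\mu$. The same is then true of $(b_\mu(u_0),b_\mu(u_0))$.

We compute it for the Miura inclusion, using $W\in\W_{\mathfrak l}$, where $\mathfrak l$ has Weyl group $G_0$. Modulo terms with at least two derivatives, the $(-1)$-st product is the ordinary product. By the choice of the $n_i$, modulo such terms $W$ differs from $\ell+(Q_1,Tu)$ by a constant, by products $XX'$ with $\ev X=\ev X'=0$, and by products $X\,TX'$, where $X,X'\in\W_{\mathfrak l}$. Only the last kind contributes to $\beta$. Its contributions are multiples of gradients at $u_0$ of $G_0$-invariant polynomials, and these lie in $\h^{G_0}$. Hence $b_\mu(u_0)=Q_1$ for the Miura inclusion.
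\end{proof}

\begin{Th}\label{t:poly}
Let $\sigma$ be a Coxeter element of a parabolic subgroup $G_0$ with root system $\Phi_0$. There is a polynomial realization of $\W^k(\g)$ fixed by $\sigma$ if and only if $(\alpha,\alpha)=2(k+h^\vee)$ for all $\alpha\in\Phi_0$. In particular, for a Coxeter element of $G$, there is one if and only if $\g$ is simply-laced and the level is self-dual.
\end{Th}

\begin{proof}
After conjugation, $G_0$ is standard. If the condition holds, the Miura inclusion is fixed by $G_0$, by (W2) and (W3).

Conversely, let $\sigma\mu=\mu$, so that $\beta_i(\sigma u)=\sigma\beta_i(u)$. Let $\Phi_1$ be a component of $\Phi_0$.

Suppose first that $\Phi_1$ is simply-laced, and take $u_0$ with stabilizer $G_0$. Then $\beta_i(u_0)\in\h^\sigma=\h^{G_0}$, so $(Q_1,Q_1)=0$ by Lemma \ref{l:charge}. For $\alpha\in\Phi_1$ we have $Q_1=\big(\sqrt\kappa-\frac{(\alpha,\alpha)}{2\sqrt\kappa}\big)\rho_1^\vee$, and therefore $(\alpha,\alpha)=2\kappa$.

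Suppose now that $\Phi_1$ is not simply-laced. Some power $\tau$ of $\sigma$ acts as $-1$ on its span. Take a simple root $\alpha\in\Phi_1$, and apply Lemma \ref{l:charge} to the points $u_0\in\alpha^\perp$ whose stabilizer is generated by the reflection in $\alpha$. They form an irreducible variety, on which $b_\mu(u_0)=q(u_0)\alpha$ for a regular function $q$. By the lemma $q^2$ is constant, so $q$ is constant. On the other hand, $\tau$ preserves this variety and fixes $\ell$ and the $P_i$. Hence $b_\mu(\tau u_0)=\tau b_\mu(u_0)=-b_\mu(u_0)$, and $q=0$. The lemma then gives $(\alpha,\alpha)=2\kappa$ for every simple root of $\Phi_1$. This is impossible, since two lengths occur.
\end{proof}

\subsection{The case of $\W(\mathfrak{sp}_{2N})$}

Let $\g=\mathfrak{sp}_{2N}$ with $N\ge2$, so that $h^\vee=N+1$. The twists allowed by Theorem \ref{t:main} are the signed permutations with at most one negative cycle. In \cite{BCJ} the twist is an $N$-cycle, and in orthonormal coordinates the dilaton shift has components
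\begin{equation}\label{eq:BCJ}
\frac1N\big(1+e^{-2\pi ij/N}z^{1/N}\big),\qquad j=0,\ldots,N-1.
\end{equation}
The stabilizer of $\omega(0)$ is $S_N$, and condition (3) of Theorem \ref{t:main} holds. This twist and shift therefore give an Airy ideal at every level $k\neq-N-1$. The roots of $S_N$ are short, so by Theorem \ref{t:poly} a polynomial realization exists only at $k=-N-1/2$.

At that level, the generators used in \cite{BCJ} are fixed by $S_N$, and their derivative-free parts are multiples of the even power sums. Theorem \ref{t:main} applies to them and recovers the result of \cite[Section 4.2]{BCJ}. It also identifies the partition function.

\begin{Cor}\label{c:spin}
The Airy ideal of \cite[Section 4.2]{BCJ} equals the Airy ideal of $\W(\mathfrak{gl}_N)$ at the self-dual level with $(r,s)=(N,N+1)$ in the notation of \cite{Airy}. Up to normalization of the variables, its partition function is that of Witten's $N$-spin theory. It does not depend on the variables $x_{j,\nu}$ with $\nu\in\NN$, and in particular it does not involve the conjugate zero mode.
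\end{Cor}

\begin{proof}
The generators in \cite[Section 3.1]{BCJ} are $GL_N$-invariant bilinears in $N$ pairs of free fermions. By \cite{FKRW} they lie in $\W'=\W(\mathfrak{gl}_N)\subset\pi$, which is freely generated by the elementary symmetric polynomials in the bosons. Theorem \ref{t:main} applies to $\W'$ with the shift \eqref{eq:BCJ}, and gives a partition function $Z$. By Lemma \ref{l:involutive}, $Z$ is killed by the non-negative modes of all elements of $\W'_\hbar\supset\W_\hbar$. So $Z$ is the partition function of both ideals, and both equal its annihilator by Lemma \ref{l:criterion}.

Adding the same constant to all the $u_j$ changes each elementary symmetric polynomial by a combination of lower ones. The constant term of \eqref{eq:BCJ} therefore does not affect the ideal of $\W'$. Without that term, the ideal is the one with $(r,s)=(N,N+1)$ in \cite[Theorem 1]{Airy}, whose partition function is identified there with the $N$-spin one. Finally, $\W'$ contains the sum of the bosons, whose non-negative modes are multiples of the $\partial_{j,\nu}$ with $\nu\in\NN$.
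\end{proof}

\begin{Rem}
In the arXiv version of \cite{BCJ} it is stated that the conjugate zero mode appears in this partition function. Corollary \ref{c:spin} shows that its coefficients all vanish. The theorem of \cite{BCJ} that the ideal is Airy is not affected.
\end{Rem}

\end{document}
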